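\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{paragraph}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rt}{\bullet}
\newcommand{\bmu}{\bar{\mu}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dirac}{\mathrm{Dirac}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A minimization argument for endogeny of recursive tree processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

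\begin{document}

\maketitle

\begin{abstract}
A recursive tree process is \emph{endogenous} if its values can be recovered from its random environment. Kleptsyn and Triestino proved endogeny for a class of monotone, translation-equivariant recursions by constructing an infinite sequence of cut-offs. We give a short proof of their theorem, in which this construction is replaced by the minimization of a linear function on a closed subset of the plane. Their hypothesis of compactness and uniform convergence turns out to be unnecessary.%
\footnote{\textbf{MSC2020:} Primary 60E05. Secondary 60B10, 60E15, 60J80.}
\end{abstract}

\section{Introduction}

Many limiting objects of random geometry and of combinatorial optimization are described by a \emph{recursive distributional equation} (RDE), that is, an identity in law
\[
X\stackrel{d}{=}R(X_1,\dots,X_d;\xi),
\]
in which the $X_i$'s are copies of $X$, the noise $\xi$ has a prescribed law $m$, and all the arguments of $R$ are independent. The standard reference is the survey of Aldous and Bandyopadhyay~\cite{AB}.

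Any solution can be unfolded along a rooted $d$-ary tree. Each vertex $t$ receives a noise $\xi_t$ and a value $X_t$, and the value is computed by $R$ from $\xi_t$ and the values at the children of $t$. The result is an invariant \emph{recursive tree process} (RTP); see \S\,\ref{par:RTP}. Since the tree has no leaves, the values may carry randomness that is absent from the environment $\{\xi_t\}$. The process is \emph{endogenous} when they do not.

Endogeny is equivalent to a uniqueness property for a bivariate equation~\cite{AB,MSS1}, but this property can be hard to check, even for an explicit solution~\cite{B}. For monotone recursions on a compact state space, the largest and the smallest solutions are endogenous under a continuity hypothesis (see~\cite{AB} and~\cite[Prop.~19]{MSS2}). This principle does not reach the real-valued solutions of an equation that commutes with translations, because none of them is the largest or the smallest.

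\smallskip

For such equations, Kleptsyn and Triestino~\cite{KT} obtained an endogeny criterion by adapting the \emph{cut-off method} from their work with Khristoforov~\cite{KKT}. They applied it to random metrics on non-pivotal hierarchical graphs, and to the mean-field matching and travelling salesman problems in pseudo-dimension $q>1$. As far as we know, theirs is the only proof of this criterion so far.

The purpose of this note is to give a simpler one. The seven assumptions (A1)--(A7) of~\cite[Thm.~1]{KT} are recalled in \S\,\ref{par:assumptions}. We need six of them.

\begin{thm}[Endogeny via cut-off]\label{t:main}
Under the assumptions \textup{(A1)--(A5)} and \textup{(A7)}, the invariant RTP whose marginal is the stationary measure $\bmu$ is endogenous.
\end{thm}

The omitted assumption (A6) asks for a compact neighbourhood of $\bmu$ on which the iterates of the equation converge uniformly, with a continuous limit. Thus Theorem~\ref{t:main} contains the theorem of~\cite{KT}, and in applications this condition no longer has to be verified. The proof is self-contained and uses no result from~\cite{KT} or~\cite{KKT}.

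Section~\ref{s:defs} fixes the notation and states the assumptions. In Section~\ref{s:pairs} we compare our approach with that of~\cite{KT}, and reduce the theorem to Proposition~\ref{p:main}, a statement about pairs of measures. This proposition is proved in Section~\ref{s:minimization}.

\section{Definitions and assumptions}\label{s:defs}

\paragraph{Recursive distributional equations --}
Let $\cP$ be the set of probability measures on $[-\infty,+\infty]$, with the weak topology, and let $\cP_0$ consist of those giving full mass to $\R$. Fix a finite or countably infinite $d$, a probability measure $m$ on a measurable space $E$, and a measurable function
\[
R:[-\infty,+\infty]^d\times E\to[-\infty,+\infty].
\]
For $\mu\in\cP$, let $\Phi[\mu]$ be the image of $\mu^{\otimes d}\otimes m$ under $R$. The solutions of the RDE are the fixed points of $\Phi$; they are also called \emph{stationary} measures.

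\paragraph{Invariant recursive tree processes --}\label{par:RTP}
Let $\T$ be the $d$-ary tree with root $\rt$. We write $\|t\|$ for the depth of a vertex $t$, and $t_1,\dots,t_d$ for its children. An \emph{invariant RTP} with marginal $\mu$ is a family $\{(X_t,\xi_t)\}_{t\in\T}$ of random variables with the following properties:
\begin{itemize}
\item each $X_t$ has law $\mu$, and each $\xi_t$ has law $m$;
\item $X_t=R(X_{t_1},\dots,X_{t_d};\xi_t)$ almost surely, for each $t$;
\item for each $n$, the variables $X_t$ with $\|t\|=n$ and $\xi_t$ with $\|t\|<n$ are mutually independent.
\end{itemize}
Let $\cG$ be the $\sigma$-algebra generated by the $\xi_t$'s and the null sets. The process is \emph{endogenous} if every $X_t$ is $\cG$-measurable. The subtree issued from any vertex carries again an invariant RTP with marginal $\mu$, so it is enough to prove measurability at the root.

\paragraph{Cut-off operators --}
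For $b\in(-\infty,+\infty]$, set $R_b=\min(R,b)$, and let $\Phi_b[\mu]$ be the image of $\mu^{\otimes d}\otimes m$ under $R_b$. In particular, $\Phi_{+\infty}=\Phi$.

\paragraph{Assumptions --}\label{par:assumptions}
Here are the hypotheses of~\cite{KT}, in their original order.
\begin{itemize}
\item[(A1)] The function $R(x_1,\dots,x_d;y)$ is non-decreasing in $(x_1,\dots,x_d)$.

\item[(A2)] For every $c\in\R$, one has $R(x_1+c,\dots,x_d+c;y)=R(x_1,\dots,x_d;y)+c$.

\item[(A3)] A set $\cQ\subset\cP$ is given, with a metric $d_\cQ$ whose topology is at least as fine as the weak one. It contains $\Dirac_a$ for every $a\in\R$. The translations preserve $\cQ$ and act continuously on it. Each $\Phi_b$, $b\in(-\infty,+\infty]$, maps $\cQ$ continuously into itself.

\item[(A4)] A stationary measure $\bmu\in\cP_0\cap\cQ$ is given. Its translate by $c\in\R$ is denoted by $\bmu_c$.

\item[(A5)] Every $\mu\in\cQ$ has a \emph{center} $\tc(\mu)\in\R$, such that $\Phi^n[\mu]\to\bmu_{\tc(\mu)}$ in $\cQ$ as $n\to\infty$.

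\item[(A6)] (\emph{Not used here.}) On some compact neighbourhood of $\bmu$ in $\cQ$, the function $\tc$ is continuous and the convergence in (A5) is uniform.

\item[(A7)] The function $\Delta(a):=-\tc(\Phi_a[\bmu])$, $a\in\R$, satisfies $\Delta(a)=o(e^{-\beta a})$ as $a\to+\infty$, for every $\beta>0$.
\end{itemize}

\begin{rem}
In~\cite{KT}, the identity (A2) is written for real arguments and is applied to all measures of $\cQ$, which may charge $\pm\infty$. We read it in the same way, with $\pm\infty+c=\pm\infty$, so that $\Phi$ commutes with the translations of measures. Each $\bmu_c$ is then stationary, and by (A5) there are no other stationary measures in $\cQ$. Since $\{(X_t+c,\xi_t)\}$ is the RTP with marginal $\bmu_c$, Theorem~\ref{t:main} covers all of them.
\end{rem}

Translating a measure by $c$ adds $c$ to its center. Moreover, if $X$ has law $\bmu$, then by stationarity $\Phi_b[\bmu_c]$ is the law of $\min(X+c,b)=c+\min(X,b-c)$, that is, the translate of $\Phi_{b-c}[\bmu]$ by $c$. Writing $c_0=\tc(\Dirac_0)$, we obtain
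\begin{equation}\label{eq:centers}
\tc(\Dirac_a)=a+c_0,\qquad \tc(\Phi_b[\bmu_c])=c-\Delta(b-c)\qquad(a,b,c\in\R).
\end{equation}

\section{The cut-off method for pairs of measures}\label{s:pairs}

\paragraph{Earlier work --}
Three ideas below come from~\cite[Section~4]{KT}. The first is to start from a constant boundary condition and to lower it by successive cut-offs. The second is to follow their effect on the centers, by means of~\eqref{eq:centers}. The third is that (A7) forbids a positive lower bound on the ratio $\Delta(a+h)/\Delta(a)$ when $h>0$. Comparing boundary conditions in a monotone system is a classical device; see~\cite{PW} and~\cite[\S\,2.6]{AB}.

In~\cite{KT}, the cut-offs are arranged in subblocks, the subblocks in blocks, and the blocks in an infinite sequence. The errors are controlled at each level with the help of (A6), and the process is finally recovered as a double monotone limit. We make no such arrangement. We consider all finite sequences of cut-offs together and take a closure, which absorbs the errors. We then select a point by minimizing a function that the cut-offs would otherwise decrease, as in the familiar variational arguments for fixed points (compare~\cite{Ek}).

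\paragraph{Two boundary conditions --}
From now on, $\{(X_t,\xi_t)\}_{t\in\T}$ is an invariant RTP with marginal $\bmu$.

\begin{dfn}
Let $\cS_0\subset\cQ\times\cQ$ be the set of all pairs
\[
\bigl(\Psi\circ\Phi_a[\bmu],\ \Psi[\Dirac_a]\bigr),\qquad \Psi=\Phi_{b_0}\circ\dots\circ\Phi_{b_{n-1}},
\]
where $a\in\R$, $n\ge0$ and $b_0,\dots,b_{n-1}\in(-\infty,+\infty]$. (For $n=0$, $\Psi$ is the identity.) Let $\cS$ be the closure of $\cS_0$ in $\cQ\times\cQ$.
\end{dfn}

\begin{lem}\label{l:coupling}
For every $(\mu,\nu)\in\cS_0$ there are random variables $V$ of law $\mu$ and $U$ of law $\nu$, such that $U$ is $\cG$-measurable and $V\le\min(X_\rt,U)$ almost surely.
\end{lem}

\begin{proof}
At depth $n$, put $V_t=\min(X_t,a)$ and $U_t=a$. At the depths $k=n-1,\dots,0$, put successively
\[
V_t=R_{b_k}(V_{t_1},\dots,V_{t_d};\xi_t),\qquad U_t=R_{b_k}(U_{t_1},\dots,U_{t_d};\xi_t),
\]
and let $V=V_\rt$, $U=U_\rt$. The inequalities $V_t\le X_t$ and $V_t\le U_t$ hold at depth $n$. They pass from the children to the parent, by (A1) and because $R_{b_k}\le R$. The variable $U$ is a function of the $\xi_t$'s only. Finally, the $V_t$'s at depth $n$ are i.i.d.\ of law $\Phi_a[\bmu]$ and independent of $\{\xi_t\}_{\|t\|<n}$, so $V$ has law $\Psi\circ\Phi_a[\bmu]$. In the same way, $U$ has law $\Psi[\Dirac_a]$.
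\end{proof}

Thus $X_\rt$ and the $\cG$-measurable variable $U$ have a common lower bound. If all three have nearly the same law, they must nearly coincide. This is what the next statement provides.

\begin{prop}\label{p:main}
The pair $(\bmu,\bmu)$ belongs to $\cS$.
\end{prop}

\paragraph{Proposition~\ref{p:main} implies Theorem~\ref{t:main} --}
Let $\varphi=\arctan$, extended continuously to $[-\infty,+\infty]$, and let $I(\mu)=\int\varphi\,d\mu$. The function $I$ is weakly continuous, hence continuous on $\cQ$. Choose $(\mu_j,\nu_j)\in\cS_0$ converging to $(\bmu,\bmu)$, and let $V^j,U^j$ be given by Lemma~\ref{l:coupling}. Then
\begin{align*}
\E\bigl|\varphi(X_\rt)-\varphi(U^j)\bigr|
&\le \E\bigl[\varphi(X_\rt)-\varphi(V^j)\bigr]+\E\bigl[\varphi(U^j)-\varphi(V^j)\bigr]\\
&=I(\bmu)+I(\nu_j)-2I(\mu_j)\longrightarrow0.
\end{align*}
So $\varphi(X_\rt)$ is an $L^1$-limit of $\cG$-measurable variables, and $X_\rt$ is $\cG$-measurable.\qed

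\section{Proposition~\ref{p:main}: reaching the origin}\label{s:minimization}

\paragraph{Pairs of centers --}
Consider the planar set
\[
K=\{(v,u)\in\R^2\mid(\bmu_v,\bmu_u)\in\cS\}.
\]
We have to show that $(0,0)\in K$.

\begin{lem}\label{l:K}
The set $K$ is closed, and it has the following properties:
\begin{enumerate}
\item[\textup{(i)}] if $(v,u)\in K$, then $v\le0$ and $v\le u$;
\item[\textup{(ii)}] $(-\Delta(a),\,a+c_0)\in K$ for every $a\in\R$;
\item[\textup{(iii)}] if $(v,u)\in K$, then $\bigl(v-\Delta(b-v),\,u-\Delta(b-u)\bigr)\in K$ for every $b\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $K$ is closed because the map $c\mapsto\bmu_c$ is continuous, by (A3).

By Lemma~\ref{l:coupling}, we have $I(\mu)\le\min(I(\bmu),I(\nu))$ for all $(\mu,\nu)$ in $\cS_0$, hence for all $(\mu,\nu)$ in $\cS$. As $\bmu\in\cP_0$, the function $c\mapsto I(\bmu_c)$ is strictly increasing, and (i) follows.

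For each $b\in(-\infty,+\infty]$, the continuous map $\Phi_b\times\Phi_b$ preserves $\cS_0$, so it preserves $\cS$. In particular, if $(\mu,\nu)\in\cS$, then all the pairs $(\Phi^n[\mu],\Phi^n[\nu])$ lie in the closed set $\cS$, and so does their limit. By (A5), this means that
\begin{equation}\label{eq:project}
(\mu,\nu)\in\cS\quad\Longrightarrow\quad(\tc(\mu),\tc(\nu))\in K.
\end{equation}
In view of~\eqref{eq:centers}, we get (ii) by applying~\eqref{eq:project} to $(\Phi_a[\bmu],\Dirac_a)$, and (iii) by applying it to $(\Phi_b[\bmu_v],\Phi_b[\bmu_u])$.
\end{proof}

\paragraph{Minimization --}
Fix $\eps\in(0,1)$. By (i), on $K$ the linear function
\[
F_\eps(v,u):=\eps u-v=\eps(u-v)+(1-\eps)|v|
\]
is a sum of two non-negative terms, and its sublevel sets in $K$ are bounded. As $K$ is closed and non-empty, $F_\eps$ attains its minimum over $K$ at some point $(v_\eps,u_\eps)$.

We claim that the gap $h=u_\eps-v_\eps\ge0$ vanishes. The moves in (iii) cannot decrease $F_\eps$ at this point, so $\Delta(b-v_\eps)-\eps\Delta(b-u_\eps)\ge0$ for all $b$. Equivalently,
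\[
\Delta(a+h)\ge\eps\,\Delta(a)\qquad\text{for all }a\in\R.
\]
By (i) and (ii), we have $-\Delta(a)\le a+c_0$, so $\Delta(a_0)\ge1$ for $a_0=-c_0-1$. It follows that $\Delta(a_0+kh)\ge\eps^k$ for all integers $k\ge0$. If $h$ were positive, this would contradict (A7) with $\beta=h^{-1}\log(1/\eps)$. Hence $u_\eps=v_\eps$.

Now compare the minimum with the value of $F_\eps$ at the points in (ii):
\[
(1-\eps)|v_\eps|=F_\eps(v_\eps,v_\eps)\le\eps(a+c_0)+\Delta(a)\qquad\text{for all }a\in\R.
\]
Thus $\limsup_{\eps\to0}|v_\eps|\le\Delta(a)$ for every $a$. Letting $a\to+\infty$ and using (A7), we find that the points $(v_\eps,v_\eps)\in K$ tend to $(0,0)$ as $\eps\to0$. Since $K$ is closed, it contains the origin. This proves Proposition~\ref{p:main}, and with it Theorem~\ref{t:main}.\qed

\section*{Concluding remarks}

\begin{rem}
The convergence (A5) was needed only for $\Dirac_0$, for the measures $\Phi_a[\bmu]$, and for their translates. Suppose that $d$ is finite and that $R$ is real-valued on $\R^d\times E$. Then (A1) and (A2) give
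\[
|R(x;y)-R(x';y)|\le\max_i|x_i-x_i'|,
\]
so (A3) holds for $\cQ=\cP_0$ with the weak topology. For such a monotone equivariant recursion, a stationary measure $\bmu\in\cP_0$ therefore gives an endogenous process as soon as $\Phi^n[\Dirac_0]$ and each $\Phi^n[\Phi_a[\bmu]]$ converge weakly to translates of $\bmu$, and (A7) holds.
\end{rem}

\begin{rem}
Kleptsyn and Triestino point out that their method does not cover a merely exponential decay of $\Delta$. The same is true of ours, and Lemma~\ref{l:K} shows the obstacle. Take $\Delta(a)=\log(1+e^{-a})$ and $c_0=0$. The move in (iii) then adds $e^{-b}$ to both $e^{-v}$ and $e^{-u}$. Consequently, the closed curve $\{e^{-v}=1+e^{-u}\}$ satisfies (i)--(iii), although it misses the origin. To treat this regime one would need more information about the recursion than the lemma records.
\end{rem}

\end{document}
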